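\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hW}{\widehat W}
\newcommand{\hX}{\widehat X}
\newcommand{\hr}{\widehat\rho}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\title[The subregular cell theorem at level $-1$]{A short proof of the subregular cell theorem\\ for affine vertex algebras at level $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin proved that the vacuum block of the simple affine vertex algebra $L_{-1}(D_\ell)$ has $\ell+1$ simple objects and that its Grothendieck group is a dual affine left cell module, as predicted by Shan, Yan and Zhao. We give a short elementary proof of this theorem, including the character formulas. Localization at a simple root shows that the affine Weyl group acts on the span of the normalized characters of the block. One singular vector computation shows that $(1+s_i)(1+s_j)$ acts by zero for distinct non-adjacent nodes $i,j$. The rest follows from the Coxeter relations. The proof also covers type $E$.
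\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra of type $D_\ell$ ($\ell\ge4$) or $E_\ell$ ($\ell=6,7,8$), with Weyl group $W$, root lattice $Q$ and highest root $\theta$. Let $\hg=\g[t,t^{-1}]\oplus\C K\oplus\C d$. We follow \cite{Kac}, with Bourbaki's numbering of the nodes $I=\{0,\dots,\ell\}$. Thus $e_i,f_i$ are the Chevalley generators, $\alpha_i$ the simple roots, $\Lambda_i$ the fundamental weights, and $s_i$ the simple reflections of the affine Weyl group $\hW$. We write $\varepsilon$ for the sign character, $w\circ\lambda=w(\lambda+\hr)-\hr$, and
\[
 R=e^{\hr}\prod_{\alpha>0}(1-e^{-\alpha})^{\operatorname{mult}\alpha}.
\]

The affine Dynkin diagram is a simply laced tree. Write $i\sim j$ for adjacent nodes, and root the tree at $0$. Put $w_0=s_0$, and $w_i=s_iw_j$ if $j$ is the parent of $i$. So $w_i$ is the product of the simple reflections along the path from $i$ to $0$.

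\subsection*{The block}
Let $k=-1$, let $V=L_k(\g)$ be the simple affine vertex algebra, and let $A=k\Lambda_0+\hr$. The weight $A$ is dominant integral with stabilizer $\langle s_0\rangle$. Let $\mathcal B$ be the block of category $\mathcal O$ \cite[\S9.1]{Kac} whose simple objects are
\[
 L[\xi]:=L(\xi-\hr),\qquad \xi\in\hW A .
\]
Let $\mathcal A=\mathcal O_{-\Lambda_0}(V)$ be its full subcategory of $V$-modules. It is closed under subquotients. (In \cite{SYZ} the element $d$ is omitted. As in \cite[\S6.2]{Jin}, we restore it as the semisimple part of $-L_0$; see \cite[Remark~3.5.3]{CDR}.) The completed orbit module is $\hX=\prod_{\xi\in\hW A}\Z e^\xi$, with $we^\xi=e^{w\xi}$.

\subsection*{The dual cell module}
We recall the definitions of \cite[\S2.1]{SYZ} and \cite[\S6]{Jain}. Let $C_z\in\Z\hW$ be the Kazhdan--Lusztig basis at $q^{1/2}=1$, with $C_s=s-1$. Define $D_y\in\Hom(\Z\hW,\Z)$ by $D_y(C_z)=\delta_{y,z^{-1}}$, and let $\hW$ act by $(wD)(h)=\varepsilon(w)D(hw)$. The left cell of $s_0$ consists of the elements having a unique reduced word, which ends in $s_0$ \cite[Proposition~3.8]{Lu}. Hence it is $\{w_i:i\in I\}$. The dual cell module is the $\hW$-submodule
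\[
 \mathcal C=\bigoplus_{i\in I}\Z D_{w_i}
 \qquad\text{of}\qquad
 \mathcal D=\bigoplus_{y}\Z D_y\Big/\bigoplus_{y\not\le_Ls_0}\Z D_y .
\]
The canonical map to $\hX$ is $\Theta(D)=\sum_{x\in\hW}\varepsilon(x)D(x^{-1})e^{xA}$. Directly from this formula, $\Theta$ is equivariant, and
\begin{equation}\label{eq:theta}
 \text{the coefficient of $e^A$ in $\Theta(D_y)$ is } -D_y(C_{s_0})=-\delta_{y,s_0}.
\end{equation}
These two properties show that $\Theta$ descends to $\mathcal D$. They are all we use about $\Theta$.

\begin{theorem}\label{thm:main}
Put $S_i=L(w_i\circ(-\Lambda_0))=L[w_iA]$.
\begin{enumerate}
\item[(a)] The category $\mathcal A$ has exactly $\ell+1$ simple objects, namely $S_0,\dots,S_\ell$.
\item[(b)] Every object of $\mathcal A$ has finite length, and the map $K_0\mathcal A\to K_0\mathcal B$ of ordinary Grothendieck groups is injective. There is a unique isomorphism $\Phi:K_0\mathcal A\to\mathcal C$ with $\Phi[S_i]=D_{w_i}$.
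\item[(c)] The signed normalized character map
\[
 K_0\mathcal A\to\hX,\qquad [S_i]\mapsto\varepsilon(w_i)R\ch S_i,
\]
is injective and equals $\Theta\circ\Phi$. Its image is the $\hW$-submodule $\Theta(\mathcal C)$, and $\Phi$ is equivariant for the action pulled back to $K_0\mathcal A$.
\item[(d)] With $a_i=\langle\Lambda_i,K\rangle$,
\begin{align}
 R\ch S_i
 &=-\varepsilon(w_i)\sum_{x\in\hW/\langle s_0\rangle}
   \varepsilon(x)\langle\Lambda_i,x\alpha_0^\vee\rangle\,e^{xA}\label{eq:char}\\
 &=\frac{\varepsilon(w_i)}2\sum_{u\in W}\varepsilon(u)\sum_{\gamma\in Q}
   \Bigl(\langle\Lambda_i,u\theta^\vee\rangle-a_i\bigl((\theta,\gamma)+1\bigr)\Bigr)
   e^{ut_\gamma A}.\label{eq:char2}
\end{align}
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
The description by a left cell was conjectured by Shan, Yan and Zhao \cite[Conjecture~5.2.1]{SYZ}. For $D_\ell$ with $\ell\ge5$, Theorem~\ref{thm:main} is the main theorem of Jin \cite{Jin}. Jain \cite{Jain} contributed the finite length argument and the map $\Theta$, taking (a) as an input. I know of no other proof.

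Jin's proof of (a) uses the associated variety computed by Arakawa and Moreau \cite{AM}, generators for the maximal ideal of the universal affine vertex algebra \cite{Jin2}, Drinfeld--Sokolov reduction, Ramond Zhu algebras, finite $W$-algebras, Whittaker modules, the classification of primitive ideals, and Casimir estimates. His proofs of (c) and (d) use the Kazhdan--Lusztig character formula of Kashiwara and Tanisaki \cite{KT}, and the subregular inverse Kazhdan--Lusztig coefficients computed by Bezrukavnikov, Kac and Krylov \cite{BKK}. Character formulas of this shape go back to Kac and Wakimoto \cite{KW}.

\subsection*{What is new}
The proof below uses none of those tools. Beyond textbook facts from \cite{Kac,FBZ}, its only representation-theoretic input is the Kac--Kazhdan linkage principle. The main new step is Proposition~\ref{prop:one}: a simple object of $\mathcal A$ is integrable at all nodes but at most one. The Coxeter relations then force the list of simple objects and the $\hW$-action, and the action determines the characters. The argument treats types $D$ and $E$ together, and it applies to some other levels (Section~\ref{sec:levels}).

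The ingredients have the following sources. Section~\ref{sec:twist} uses Arkhipov's twisting functor (see \cite{AS}), built from Ore localization as in \cite{Ma}. Such functors were applied to affine vertex algebras in \cite{FK}, and their relevance to this problem is anticipated in \cite{SYZ}. The singular vectors in Section~\ref{sec:relation} are those of \cite[Theorem~4.2]{AM}. We rederive them, and we do not need to know that they generate the maximal ideal. The proof of (b) follows \cite{Jain,Jin}.

\section{The affine Weyl group acts on characters}\label{sec:twist}

For $\xi\in\hW A$ put $\psi_\xi=R\ch L[\xi]$. The level is noncritical, so by Kac and Kazhdan \cite{KK} every simple subquotient of the Verma module of highest weight $\xi-\hr$ is $L[\eta]$ for some $\eta\in\hW A$. Hence
\begin{equation}\label{eq:tri}
 \psi_\xi\in\hX,\qquad \psi_\xi=e^\xi+(\text{terms $e^\eta$ with }\eta<\xi).
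\end{equation}
Every element of $\hW A$ is $\le A$, so only finitely many others lie above it. Therefore each element of $\hX$ is uniquely a possibly infinite sum $\sum c_\xi\psi_\xi$, and each coordinate $c_\xi$ depends on only finitely many of its coefficients. Put
\[
 \Sigma=\{\xi\in\hW A: L[\xi]\text{ is a $V$-module}\},
 \qquad
 Y=\prod_{\xi\in\Sigma}\Z\psi_\xi\subset\hX .
\]
Then $A\in\Sigma$, and $Y$ is closed under coefficientwise finite sums.

Call $i\in I$ a \emph{descent} of $\xi$ if $\langle\xi,\alpha_i^\vee\rangle\le0$. The vectors of $L[\xi]$ killed by a power of $f_i$ form a submodule. It contains the highest weight vector exactly when $i$ is not a descent. So if $i$ is a descent, then $f_i$ is injective on $L[\xi]$. Otherwise $L[\xi]$ is integrable at $i$ and its character is $s_i$-invariant, which gives
\begin{equation}\label{eq:anti}
 s_i\psi_\xi=-\psi_\xi\qquad\text{if $i$ is not a descent of $\xi$.}
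\end{equation}

The automorphism $\tau_i=\exp(\ad f_i)\exp(-\ad e_i)\exp(\ad f_i)$ of $\hg$ acts on the Cartan subalgebra as $s_i$.

\begin{lemma}\label{lem:loc}
Let $M$ be a $\hg$-module which is a $V$-module. Then its twist by $\tau_i$ is a $V$-module. If $f=f_i$ is injective on $M$, then the localization $M_f=\bigcup_n f^{-n}M$ is a $V$-module.
\end{lemma}

\begin{proof}
Write $V=V^k(\g)/N$, with $V^k(\g)$ the universal affine vertex algebra. Let $\mathcal N$ be the span of the modes $a_{(n)}$, $a\in N$, in the completed enveloping algebra of level $k$ \cite[\S4.3]{FBZ}. A $V$-module is a smooth module of level $k$ killed by $\mathcal N$. The commutator formula
\[
 [xt^p,a_{(n)}]=\sum_{j\ge0}\binom pj\bigl((xt^j)a\bigr)_{(p+n-j)}
\]
shows that $\mathcal N$ is stable under $\ad y$ for $y\in\{\pm e_i,\pm f_i\}$. For these $y$ we have $(\ad y)^3=0$ on $\hg$. Each $r\in\mathcal N$ is a convergent sum of products of at most $p$ elements of $\hg$, for some $p$, and $(\ad y)^{2p+1}$ kills every such product.

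The automorphism $\exp(\ad y)$ changes $t$-degrees by at most $2$. So twisting by it preserves smoothness, and it extends continuously to the completed enveloping algebra. It sends $r$ to $\sum_{j\le2p}(\ad y)^jr/j!\in\mathcal N$. This proves the first claim.

Since $\ad f$ is locally nilpotent on $U(\hg)$, the powers of $f$ form an Ore set, and $M_f$ is a $\hg$-module containing $M$. Let $u\in M_f$ with $f^nu\in M$. If $r$ acts on $M_f$ and $(\ad f)^{p+1}r=0$, then
\[
 f^{n+p}\,r\,u=\sum_{j=0}^{p}\binom{n+p}{j}\bigl((\ad f)^jr\bigr)\,f^{n+p-j}u,
\]
and the vectors $f^{n+p-j}u$ on the right lie in $M$. Taking $p=2$ and $r\in t^m\g[t]$ with $m\gg0$ shows that $M_f$ is smooth. Taking $r\in\mathcal N$ then shows that $\mathcal Nu=0$.
\end{proof}

\begin{proposition}\label{prop:twist}
If $i$ is a descent of $\xi\in\Sigma$, then $s_i\xi\in\Sigma$, and
\[
 s_i\psi_\xi=\sum_{\eta\in\Sigma}c_\eta\psi_\eta\qquad\text{with } c_\eta\in\Z_{\ge0}.
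\]
Consequently $Y$ is a $\hW$-submodule of $\hX$.
\end{proposition}

\begin{proof}
Write $f,\alpha,s$ for $f_i,\alpha_i,s_i$. Let $M=L[\xi]$, with highest weight vector $v$, and let $T$ be the twist of $M_f/M$ by $\tau_i$. It is a $V$-module by Lemma~\ref{lem:loc}.

Put $\overline M=M/fM$. The space $M_f/M$ is filtered with quotients $f^{-p}M/f^{1-p}M$, $p\ge1$, which are copies of $\overline M$ shifted by $p\alpha$. Hence
\[
 \ch\overline M=(1-e^{-\alpha})\ch M,\qquad
 \ch T=s(\ch\overline M)\,(e^{-\alpha}+e^{-2\alpha}+\cdots).
\]
Let $\mathfrak m$ be the sum of the negative root spaces other than $\C f$. Its character is $s$-invariant, and $U(\mathfrak m)v$ maps onto $\overline M$ by the PBW theorem. So $\ch T$ is bounded coefficientwise by the character of the Verma module of highest weight $s(\xi-\hr)-\alpha=s\xi-\hr$. This weight occurs in $T$ because $v\notin fM$. Thus $T$ lies in category $\mathcal O$ and has $L[s\xi]$ as a subquotient, so $s\xi\in\Sigma$.

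Write $R=e^{\hr}(1-e^{-\alpha})R'$, where $R'$ is $s$-invariant. Then
\[
 R\ch T=e^{\hr-\alpha}R'\,s(\ch\overline M)
       =s\bigl(e^{\hr}R'\ch\overline M\bigr)=s\psi_\xi .
\]
The coordinates of $s\psi_\xi$ are therefore the multiplicities $[T:L[\eta]]$ \cite[Proposition~9.7]{Kac}. These are nonnegative, and they vanish unless $\eta\in\Sigma$. Together with \eqref{eq:anti}, this shows that every simple reflection preserves $Y$.
\end{proof}

\section{A relation in the vertex algebra}\label{sec:relation}

\begin{lemma}\label{lem:rel}
Let $i,j$ be distinct non-adjacent nodes, and let $v$ be a highest weight vector in a $V$-module. Then $f_i^nf_j^nv=0$ for some $n\ge1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a singular vector.}
Let $J=\{0,j_1,\dots,j_m\}\subset I$ be a subdiagram of type $D_{m+1}$, $m\ge3$, listed in the standard order. The $e_p,f_p$ with $p\in J$ generate a copy of $\mathfrak{so}_{2m+2}$ in $\hg$. Realize it by the matrices $F_{ab}=E_{ab}-E_{-b,-a}$, with indices ordered as $*,1,\dots,m,-m,\dots,-1,-*$. Then $e_0=F_{*1}$ and $f_0=F_{1*}$. From now on $a,b\in\{\pm1,\dots,\pm m\}$. The $F_{ab}$ span the subalgebra $\mathfrak{so}_{2m}\subset\g$ attached to $J\setminus\{0\}$.

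The negative root vectors $X_a=F_{a*}$ commute with each other, and
\[
 [F_{**},X_a]=-X_a,\qquad
 [F_{ab},X_c]=\delta_{bc}X_a-\delta_{c,-a}X_{-b},\qquad
 [e_0,X_a]=\delta_{a1}F_{**}-F_{a1}.
\]
So $P=\sum_{a=1}^mX_aX_{-a}$ commutes with $\mathfrak{so}_{2m}$. Also $[[e_0,X_a],X_{-a}]$ equals $0$ for $a=1$ and $X_{-1}$ for $2\le a\le m$. It follows that
\[
 [e_0,P]=X_{-1}(F_{**}+m-1)-\sum_{1\le|a|\le m}X_{-a}F_{a1}.
\]
Let $\vac\in V$ be the vacuum. The vector $P^p\vac$ is killed by $\mathfrak{so}_{2m}$, and $F_{**}=\alpha_0^\vee+F_{11}$ acts on it by $k-2p$. Therefore
\[
 e_0P^n\vac=\sum_{p=0}^{n-1}(k-2p+m-1)\,X_{-1}P^{n-1}\vac
           =n(k+m-n)\,X_{-1}P^{n-1}\vac .
\]
Every other $e_p$ commutes with $P$: it lies in $\mathfrak{so}_{2m}$ if $p\in J$, and it commutes with all $X_a$ if $p\notin J$. Take $n=k+m\ge1$. Then $P^n\vac$ is a singular vector of positive degree in the simple module $V$, so $P^n\vac=0$.

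We have $X_a=x_at^{-1}$, where the $x_a\in\g$ are commuting root vectors for distinct roots. No two of these roots are opposite, so all the modes $x_at^p$ commute. The field of $P^n\vac$ thus needs no normal ordering, and on every $V$-module
\begin{equation}\label{eq:field}
 \Bigl(\sum_{a=1}^mx_a(z)x_{-a}(z)\Bigr)^n=0 .
\end{equation}
The products $x_ax_{-a}$ all have the same weight.

\smallskip
\emph{Step 2: conjugation.}
The roots of $x_1$ and $x_{-1}$ are the orthogonal roots $\theta$ and
\[
 \beta_J=\theta-(2\alpha_{j_1}+\dots+2\alpha_{j_{m-2}}+\alpha_{j_{m-1}}+\alpha_{j_m}).
\]
Every ordered pair of orthogonal roots of $\g$ is $W$-conjugate to some $(\theta,\beta_J)$. To see this, it suffices to find a $\beta_J$ in each irreducible component of the root system $\theta^\perp$.

In type $D_\ell$ we have $\theta=\epsilon_1+\epsilon_2$ and $\theta^\perp=A_1\sqcup D_{\ell-2}$. The subdiagrams $I\setminus\{1\}$ and $\{0,2,1,3\}$ give $\epsilon_1-\epsilon_2$ and $\epsilon_3+\epsilon_4$. For $\ell=4$ we also use $\{0,2,1,4\}$, which gives $\epsilon_3-\epsilon_4$. In type $E$ the system $\theta^\perp$ is irreducible. There we take for $J$ the path from $0$ to the branch node, together with the other two neighbours of that node.

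Let $\bar\alpha_p=\alpha_p$ for $p\ne0$ and $\bar\alpha_0=-\theta$. Then $\bar\alpha_i\perp\bar\alpha_j$. Automorphisms of $\g$ act on $V$. After applying one that lifts a suitable element of $W$, we may assume in \eqref{eq:field} that $x_1$ and $x_{-1}$ have roots $-\bar\alpha_i$ and $-\bar\alpha_j$.

\smallskip
\emph{Step 3: one coefficient.}
Apply to $v$ the coefficient of \eqref{eq:field} of affine weight $-n(\alpha_i+\alpha_j)$. It is a sum of products of $2n$ commuting real root vectors. A product containing a positive root vector kills $v$. In any other product, $2n$ negative roots add up to $-n(\alpha_i+\alpha_j)$, so $n$ of them are $-\alpha_i$ and $n$ are $-\alpha_j$. There is exactly one such term. It comes from $(x_1(z)x_{-1}(z))^n$ and is a nonzero multiple of $f_i^nf_j^n$.
\end{proof}

\section{The simple objects}\label{sec:simple}

Put $\pi_i=1+s_i\in\Z\hW$.

\begin{proposition}\label{prop:one}
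Every $\xi\in\Sigma$ has at most one descent.
\end{proposition}

\begin{proof}
If $i$ and $j$ are descents of $\xi$, then $f_i$ and $f_j$ are injective on $L[\xi]$. So by Lemma~\ref{lem:rel}, no element of $\Sigma$ has two non-adjacent descents. For distinct non-adjacent $i,j$, it follows from \eqref{eq:anti} that each $\psi_\xi$ with $\xi\in\Sigma$ is killed by one of the commuting operators $\pi_i,\pi_j$. Hence
\begin{equation}\label{eq:zero}
 \pi_i\pi_jY=0\qquad(i\ne j,\ i\not\sim j).
\end{equation}

Suppose that $\xi\in\Sigma$ has adjacent descents $i,j$, and put
\[
 \phi=\sum_{w\in\langle s_i,s_j\rangle}w\psi_\xi .
\]
This element is fixed by $s_i$ and $s_j$, and it lies in $Y$ by Proposition~\ref{prop:twist}. Since $\xi$ is antidominant for $\langle s_i,s_j\rangle$, we have $w^{-1}\xi\ge\xi$ for every $w$ in the sum. By \eqref{eq:tri}, the coefficient of $e^\xi$ in $\phi$ is the number of these $w$ that fix $\xi$. So $\phi\ne0$.

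After swapping $i$ and $j$ if necessary, there is a node $p\ne i$ with $p\sim j$. Then $p\not\sim i$, since the diagram is a tree. By \eqref{eq:zero}, $2\pi_p\phi=\pi_p\pi_i\phi=0$, so $s_p\phi=-\phi$. The braid relation now gives
\[
 -\phi=s_js_ps_j\phi=s_ps_js_p\phi=\phi,
\]
a contradiction.
\end{proof}

Put $\xi_i=w_iA$ and $\psi_i=\psi_{\xi_i}$. The $\xi_i$ are distinct, because each $w_i$ is the longer element of its coset $w_i\langle s_0\rangle$. Also $i$ is a descent of $\xi_i$, because $w_i^{-1}\alpha_i<0$ and $A$ is dominant.

\begin{proposition}\label{prop:class}
We have $\Sigma=\{\xi_i:i\in I\}$, and
\begin{equation}\label{eq:action}
 s_j\psi_i=-\psi_i\quad(j\ne i),\qquad
 s_i\psi_i=\psi_i+\sum_{j\sim i}\psi_j .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Every $\xi\in\Sigma$ is some $\xi_i$.}
We use induction on the height of $A-\xi$. If $\xi$ is dominant, then $\xi=A=\xi_0$. Otherwise choose $j$ with $\langle\xi,\alpha_j^\vee\rangle<0$. Then $s_j\xi>\xi$, and $s_j\xi\in\Sigma$ by Proposition~\ref{prop:twist}. By induction $s_j\xi=\xi_i$ for some $i$. Here $i\ne j$, since $j$ is not a descent of $s_j\xi$. By Proposition~\ref{prop:one}, $i$ is not a descent of $\xi$, so
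\[
 0<\langle\xi,\alpha_i^\vee\rangle=\langle\xi_i,s_j\alpha_i^\vee\rangle .
\]
If $j\not\sim i$, the right side is $\langle\xi_i,\alpha_i^\vee\rangle\le0$. If $j$ is the parent of $i$, it is $\langle\xi_i,s_i\alpha_j^\vee\rangle=\langle\xi_j,\alpha_j^\vee\rangle\le0$. Hence $j$ is a child of $i$, and $\xi=s_j\xi_i=\xi_j$.

\smallskip
\emph{Every $\xi_i$ lies in $\Sigma$.}
Let $I'=\{i:\xi_i\in\Sigma\}$. Then $0\in I'$, and $Y$ has basis $(\psi_i)_{i\in I'}$. For $i\in I'$, the node $i$ is the only descent of $\xi_i$. So \eqref{eq:anti} and Proposition~\ref{prop:twist} give
\[
 s_j\psi_i=-\psi_i\quad(j\in I,\ j\ne i),\qquad
 s_i\psi_i=\sum_{j\in I'}c_{ij}\psi_j,\quad c_{ij}\in\Z_{\ge0}.
\]
From $s_i^2=1$ we get $c_{ii}^2=1$, so $c_{ii}=1$. If some $j$ were missing from $I'$, then $s_j$ would act on $Y$ as $-1$. All simple reflections are conjugate in $\hW$, so $s_0$ would also act as $-1$. This contradicts $c_{00}=1$. Thus $I'=I$.

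\smallskip
\emph{The coefficients.}
Let $i\ne j$. Then $\pi_j\pi_i\psi_i=c_{ij}\pi_j\psi_j$, and $\pi_j\psi_j\ne0$ because $c_{jj}=1$. If $i\not\sim j$, then $c_{ij}=0$ by \eqref{eq:zero}. If $i\sim j$, the braid relation reads
\[
 \pi_i\pi_j\pi_i-\pi_i=\pi_j\pi_i\pi_j-\pi_j .
\]
Applied to $\psi_i$, it gives $(c_{ij}c_{ji}-1)\pi_i\psi_i=0$. Hence $c_{ij}=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\emph{Part (a)} is Proposition~\ref{prop:class}.

\smallskip
\emph{Part (b).}
Let $M\in\mathcal A$. Every nonzero subquotient of $M$ has a simple subquotient, which is some $S_i$. It therefore has one of the $\xi_i-\hr$ as a weight. So every strict chain of submodules of $M$ has length at most $\sum_i\dim M_{\xi_i-\hr}<\infty$. Hence $M$ has finite length, and the $[S_i]$ form a basis of $K_0\mathcal A$. This gives the existence and uniqueness of $\Phi$. The character is additive on $\mathcal B$, and the characters of the $S_i$ are linearly independent by \eqref{eq:tri}. So $K_0\mathcal A\to K_0\mathcal B$ is injective.

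\smallskip
\emph{Part (c).}
Put $\chi_i=\varepsilon(w_i)\psi_i$. These elements are linearly independent, so the signed character map is injective. Since $\varepsilon(w_j)=-\varepsilon(w_i)$ for $j\sim i$, formula \eqref{eq:action} becomes
\begin{equation}\label{eq:signed}
 s_j\chi_i=-\chi_i\quad(j\ne i),\qquad
 s_i\chi_i=\chi_i-\sum_{j\sim i}\chi_j .
\end{equation}
By \eqref{eq:tri},
\begin{equation}\label{eq:top}
 \text{the coefficient of $e^A$ in $\chi_i$ is }-\delta_{i0}.
\end{equation}

We check that the $D_{w_i}\in\mathcal C$ also satisfy \eqref{eq:signed}. Let $\mu$ be the symmetrized Kazhdan--Lusztig $\mu$-function. The multiplication rule \cite[\S2.3]{KL} at $q^{1/2}=1$ is
\[
 sC_z=-C_z\quad(sz<z),\qquad
 sC_z=C_z+\sum_{y:\,sy<y}\mu(y,z)C_y\quad(sz>z).
\]
Inversion in $\hW$ sends $C_z$ to $C_{z^{-1}}$. So the $D_z$-coordinate of $sD_y$ is minus the $C_y$-coordinate of $sC_z$. That is,
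\[
 sD_y=-D_y\quad(sy>y),\qquad
 sD_y=D_y-\sum_{z:\,sz>z}\mu(y,z)D_z\quad(sy<y).
\]
We have $s_jw_i<w_i$ only for $j=i$. If $y<z$, $sy>y$ and $sz<z$, then $\mu(y,z)$ is $1$ for $z=sy$ and $0$ otherwise \cite[(2.3.e)]{KL}. Hence $\mu(w_i,w_j)$ is $1$ for $i\sim j$ and $0$ otherwise, and the $D_{w_i}$ satisfy \eqref{eq:signed}.

Thus the map $\Psi:\mathcal C\to\hX$, $D_{w_i}\mapsto\chi_i$, is equivariant. By \eqref{eq:theta} and \eqref{eq:top}, $\Psi(D)$ and $\Theta(D)$ have the same coefficient of $e^A$ for every $D\in\mathcal C$. Applying this to $x^{-1}D$ shows that they have the same coefficient of $e^{xA}$ for every $x$. So $\Psi=\Theta|_{\mathcal C}$, which proves (c).

\smallskip
\emph{Part (d).}
Modulo the null root, $s_j\Lambda_i=\Lambda_i$ for $j\ne i$, and $s_i\Lambda_i=-\Lambda_i+\sum_{j\sim i}\Lambda_j$. These are the formulas \eqref{eq:signed} twisted by the sign character. Therefore
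\[
 x^{-1}\chi_i=\varepsilon(x)\sum_{j\in I}\langle x^{-1}\Lambda_i,\alpha_j^\vee\rangle\,\chi_j
 \qquad(x\in\hW).
\]
The coefficient of $e^{xA}$ in $\chi_i$ is the coefficient of $e^A$ in $x^{-1}\chi_i$. By \eqref{eq:top} it equals $-\varepsilon(x)\langle\Lambda_i,x\alpha_0^\vee\rangle$. This is \eqref{eq:char}.

To get \eqref{eq:char2}, sum over all $x=ut_\gamma\in\hW$ and divide by $2$, using
\[
 \varepsilon(ut_\gamma)=\varepsilon(u),\qquad
 ut_\gamma\alpha_0^\vee=\bigl((\theta,\gamma)+1\bigr)K-u\theta^\vee .
\]
This completes the proof. \qed

\section{Other levels}\label{sec:levels}

The same argument gives the following extension, which is not needed above. For $D_4,E_6,E_7,E_8$ at level $-h^\vee/6-1$, the classification of simple objects is already in \cite{AM}. For the character formulas, compare \cite{BKK}.

\begin{theorem}
Let $k$ be a negative integer, with $k\ge-2,-3,-4,-6$ in types $D_\ell,E_6,E_7,E_8$ respectively. Let $A$ be the dominant weight in $\hW(k\Lambda_0+\hr)$. Then the stabilizer of $A$ is $\langle s_o\rangle$ for a single node $o$. Root the diagram at $o$, define the path words $w_i$ accordingly, and put $S_i=L[w_iA]$. Then parts \textup{(a)--(c)} of Theorem~\ref{thm:main} and formula \eqref{eq:char} hold for the vacuum block of $L_k(\g)$, with $s_o,\alpha_o^\vee$ in place of $s_0,\alpha_0^\vee$.
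\end{theorem}

\begin{proof}
Section~\ref{sec:twist}, apart from the remark that $A\in\Sigma$, uses only that $A$ is dominant integral of positive level $k+h^\vee$. Lemma~\ref{lem:rel} needs only $k+m\ge1$. The subdiagrams used there have $m\ge3$ in type $D$, and $m=4,5,7$ in types $E_6,E_7,E_8$. So Propositions~\ref{prop:twist} and~\ref{prop:one} hold.

Starting from $k\Lambda_0+\hr\in\Sigma$ and reflecting repeatedly in simple roots with negative pairing, we reach $A$. Hence $A\in\Sigma$ by Proposition~\ref{prop:twist}, and $A$ has at most one descent. It has at least one, since its level is less than that of $\hr$. Call this descent $o$. Proposition~\ref{prop:class} and Section~\ref{sec:proof}, up to \eqref{eq:char}, use nothing further about the node $0$ except that $A\in\Sigma$ has stabilizer $\langle s_0\rangle$. They therefore apply with $o$ in place of $0$.
\end{proof}

\begin{thebibliography}{99}

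\bibitem{AS} H.~H.~Andersen and C.~Stroppel, \emph{Twisting functors on $\mathcal O$}, Represent. Theory \textbf{7} (2003), 681--699.

\bibitem{AM} T.~Arakawa and A.~Moreau, \emph{Joseph ideals and lisse minimal $W$-algebras}, J. Inst. Math. Jussieu \textbf{17} (2018), 397--417.

\bibitem{BKK} R.~Bezrukavnikov, V.~Kac and V.~Krylov, \emph{Subregular nilpotent orbits and explicit character formulas for modules over affine Lie algebras}, arXiv:2209.08865.

\bibitem{CDR} J.~Campbell, G.~Dhillon and S.~Raskin, \emph{Fundamental local equivalences in quantum geometric Langlands}, Compos. Math. \textbf{157} (2021), 2699--2732.

\bibitem{FBZ} E.~Frenkel and D.~Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., Amer. Math. Soc., 2004.

\bibitem{FK} V.~Futorny and L.~K\v{r}i\v{z}ka, \emph{Positive energy representations of affine vertex algebras}, arXiv:2002.05586.

\bibitem{Jain} M.~Jain, \emph{Grothendieck group of the level $-1$ type $D$: gaps in Jin's proof and a complete proof}, arXiv:2608.20648.

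\bibitem{Jin} S.~Jin, \emph{Subregular affine cells and the level $-1$ vertex algebra of type $D$}, arXiv:2608.11997.

\bibitem{Jin2} S.~Jin, \emph{Completing the Arakawa--Moreau conjecture on maximal ideals of affine vertex algebras}, arXiv:2607.25249.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem{KK} V.~G.~Kac and D.~A.~Kazhdan, \emph{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. \textbf{34} (1979), 97--108.

\bibitem{KW} V.~G.~Kac and M.~Wakimoto, \emph{On characters of irreducible highest weight modules of negative integer level over affine Lie algebras}, arXiv:1706.08387.

\bibitem{KT} M.~Kashiwara and T.~Tanisaki, \emph{Characters of irreducible modules with non-critical highest weights over affine Lie algebras}, arXiv:math/9903123.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

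\bibitem{Lu} G.~Lusztig, \emph{Some examples of square integrable representations of semisimple $p$-adic groups}, Trans. Amer. Math. Soc. \textbf{277} (1983), 623--653.

\bibitem{Ma} O.~Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier \textbf{50} (2000), 537--592.

\bibitem{SYZ} P.~Shan, W.~Yan and Q.~Zhao, \emph{Affine vertex algebras and an affine analog of Barbasch--Vogan's construction}, arXiv:2608.00428.

\end{thebibliography}

\end{document}
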